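\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Zalcwasser's almost everywhere problem]{Exact Sparseness Criteria in
Zalcwasser's Almost Everywhere Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zalcwasser's problem asks when the means $m^{-1}\sum_{k\le m}S_{a_k}f$ of
Fourier partial sums converge almost everywhere for every $f\in L^1(\mathbb T)$.
We determine all orders of growth of $(a_k)$ that guarantee this property,
without any regularity assumption. In particular, for $\gamma>0$, every
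increasing sequence $a_k\asymp k^{(\log\log k)^\gamma}$ has the property if
and only if $\gamma\ge3$. We also characterize the sets of integers in which
every increasing sequence has the property; G\'at had treated convex sets.
Finally, for $\lambda>1$ the formula $a_k=k^\lambda(1+O(1/\log k))$ guarantees
convergence, and this error term is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. The Fourier
partial sums of $f\in L^1(\mathbb T)$ are
\[
 S_nf(x)=\int_{\mathbb T}f(y)D_n(x-y)\,dy,\qquad
 D_n(t)=\sin(2\pi nt)\cot\pi t+\cos 2\pi nt .
\]
Index sequences $a=(a_k)_{k\ge1}$ are always strictly increasing sequences of
positive integers. We call $a$ \emph{good} if, for every $f\in L^1(\mathbb T)$,
\begin{equation}\label{T}
 T^a_mf(x):=\frac1m\sum_{k=1}^mS_{a_k}f(x)\longrightarrow f(x)
 \qquad\text{for almost every }x,
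\end{equation}
and \emph{bad} otherwise. By density and Stein's maximal principle
\cite{Stein}, $a$ is good exactly when $T^a_*f=\sup_m|T^a_mf|$ is of weak type
$(1,1)$. By the same principle, if $a$ is bad, then the means of some
integrable function are unbounded almost everywhere.

The question of how much sparseness these means tolerate was raised by
Zalcwasser \cite{Zal}. For uniform convergence we refer to
\cite{Sal,ZT,Carl83}, and for convergence at Lebesgue points to
\cite{Bel,GogBel}. The present paper concerns almost everywhere convergence.

Three kinds of positive results are relevant here. Sequences with $a_k=O(k)$
are good by the Marcinkiewicz--Zygmund strong summability theorem \cite{Zyg}.
Some special sequences are good because their exponential sums are small: the
squares \cite{Zal}, other polynomial sequences \cite{GogPol}, and Belinsky's
random sequence \cite{Bel}. Finally, G\'at \cite{Gat19} proved that $a$ is good
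if
\begin{equation}\label{gat}
 a_{k+1}\ge(1+k^{-\delta})a_k\qquad\text{for some }0<\delta<1/2 .
\end{equation}
For the Walsh system, Goginava \cite{GogW} extended this range to $\delta<1$.
Such conditions force $\log a_k$ to grow at least like a power of $k$.

The first bad sequence is due to G\'at \cite{Gat24}; see also \cite{GogOr}.
G\'at also showed that all subsequences of a convex sequence are good if and
only if it is a finite union of lacunary sequences. The description of all good
sequences is recorded as an open problem in \cite{GogBel,GogOr}. We do not
settle that problem for individual sequences. We solve the two forms of it that
concern sparseness alone: we find all orders of growth that force \eqref{T},
and all sets for which \eqref{T} survives every thinning.

Put $B_r=\mathbb N\cap[2^r,2^{r+1})$ for $r\ge0$. We call $B_r$ a \emph{block}
when it is a set of indices $k$, and a \emph{shell} when it is a set of
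frequencies. The distribution of the $r$th block among the shells is
\[
 \mu_{r,j}=2^{-r}\#\{k\in B_r:a_k\in B_j\}.
\]
For positive integers $p$ and $N$, define
\[
 \kappa_r(p)=\max\Bigl\{\sum_j\theta_j\mu_{r,j}:
 0\le\theta_j\le1,\ \sum_j\theta_j^2\le p\Bigr\},\qquad
 \mathcal R(N)=\{r:2^r\le N\le a_{2^r}\}.
\]
Then $0<\kappa_r(p)\le1$, and $\kappa_r(p)$ is nondecreasing in $p$. For a
block spread evenly over $d$ shells, $\kappa_r(p)=\min(1,\sqrt{p/d})$. The same
functional governs the tails of Rademacher sums \cite{MS}. We can now state the
main theorem.

\begin{theorem}\label{main}
For an arbitrary sequence $a$, the following are equivalent.
\begin{enumerate}
 \item[(a)] Every sequence $b$ with $b_k\asymp a_k$ is good.
 \item[(b)] Every sequence $b$ with $b_k/a_k\to1$ is good.
 \item[(c)] There is a constant $\Lambda$ such that
 \begin{equation}\label{G}
  \#\{r\in\mathcal R(N):p\,\kappa_r(p)>\Lambda\}\le2^p
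  \qquad\text{for all }N,p\in\mathbb N .
 \end{equation}
\end{enumerate}
\end{theorem}

The criterion places the threshold just above polynomial growth, far below
\eqref{gat}.

\begin{corollary}\label{cor}
\begin{enumerate}
 \item[(a)] Suppose that, for some $C$ and all large $k$, we have
 $a_l\ge2a_k$ whenever $l\ge k+Ck/(\log\log k)^3$. Then $a$ is good.
 \item[(b)] Suppose that
 \[
  \sup_k\frac{a_k}{k}=\infty,\qquad
  \liminf_{k\to\infty}\frac{\log a_k}{\log k\,(\log\log k)^3}=0 .
 \]
 Then there is a bad sequence $b$ with $b_k/a_k\to1$.
\end{enumerate}
In particular, for $\gamma>0$, all sequences with
$a_k\asymp k^{(\log\log k)^\gamma}$ are good if and only if $\gamma\ge3$.
\end{corollary}

The second theorem removes convexity from G\'at's hereditary result.

\begin{theorem}\label{her}
Let $E\subset\mathbb N$ be infinite. Every sequence contained in $E$ is good if
and only if there is an $M$ with the following property: for each $N=2^j$,
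$j\ge0$, at most $M$ of the intervals $[lN,(l+1)N)$, $l\ge0$, contain more than
$M$ points of $E$.
\end{theorem}

Such a set need not be a finite union of lacunary sequences. An example is
$\{2^{(n+1)^2}+2^i:n\ge1,\ n^2<i<(n+1)^2\}$.

By Corollary \ref{cor}, even $a_k\sim k^2$ does not imply \eqref{T}. The third
theorem gives the exact precision needed for power growth.

\begin{theorem}\label{pow}
Let $\lambda>1$. Every sequence with $a_k=k^\lambda(1+O(1/\log k))$ is good.
For any $\omega_k\to\infty$ there is a bad sequence with
$a_k=k^\lambda(1+O(\omega_k/\log k))$.
\end{theorem}

The convergence proofs use a variant of the multi-frequency
Calder\'on--Zygmund decomposition of Nazarov, Oberlin, and Thiele \cite{NOT}.
Frequencies depending on the scale were used for Walsh series by Do and Lacey
\cite{DL} and by Weisz, Xie, and Yang \cite{WXY}. The criterion in \cite{WXY},
which concerns unaveraged Walsh sums, is a scale-by-scale count like that in
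Theorem \ref{her}. The divergence proofs adapt Kolmogorov's construction with
point masses \cite{Kol,Stein}, and use long runs of nearby frequencies as in
\cite{Gat24,GogOr}.

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the fixed
sequence and on $M$, unless it is declared absolute. We use the Carleson--Hunt
inequality $\|\sup_n|S_ng|\|_2\lesssim\|g\|_2$ \cite{Carl66,Hunt}.

\section{Auxiliary results for convergence}

Throughout, $\mathcal I$ is a finite family of disjoint dyadic intervals of
$\mathbb T$, and $\ell(\mathcal I)=\sum_{I\in\mathcal I}|I|$. Let $x_I$ be the
center of $I$, let $N_I=1/|I|$, and let $\|t\|=\dist(t,\mathbb Z)$. The
conjugate Fej\'er kernel is
\begin{equation}\label{fejer}
 \widetilde F_N(t)=2\sum_{n=1}^{N-1}\Bigl(1-\frac nN\Bigr)\sin2\pi nt
 =\cot\pi t-\frac{\sin2\pi Nt}{2N\sin^2\pi t}.
\end{equation}
Set
\[
 h_I(x)=|I|\widetilde F_{N_I}(x-x_I),\qquad
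 \Delta_I(x)=(1+N_I\|x-x_I\|)^{-2}.
\]
Note that $h_I$ is a real trigonometric polynomial of degree less than $N_I$.

\begin{lemma}\label{Lp}
If $p\ge2$ and $|c_I|\le2$, then, with an absolute constant,
\[
 \Bigl\|\sum_{I\in\mathcal I}\Delta_I\Bigr\|_p+
 \Bigl\|\sum_{I\in\mathcal I}c_Ih_I\Bigr\|_p
 \lesssim p\,\ell(\mathcal I)^{1/p}.
\]
\end{lemma}

\begin{proof}
The Hardy--Littlewood operator $\mathcal M$ has norm $O(p)$ on $L^{p'}$, and
$\int\Delta_I|g|\lesssim\int_I\mathcal Mg$. Duality gives the first bound.

Choose smooth $\phi_I$ supported in $I$ with $\int\phi_I=|I|$,
$|\phi_I|\lesssim1$, and $|\phi_I'|\lesssim N_I$. Both $h_I$ and the conjugate
function $\widetilde\phi_I$ are $O(1)$ on $3I$. Outside $3I$, both equal
$|I|\cot\pi(x-x_I)+O(\Delta_I)$. Thus $|h_I-\widetilde\phi_I|\lesssim\Delta_I$.
The second bound follows, since conjugation has norm $O(p)$ on $L^p$.
\end{proof}

Given a sequence $a$ and complex coefficients $|c_{I,k}|\le2$, put
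\[
 U_k(x)=e(a_kx)\sum_{I\in\mathcal I}c_{I,k}h_I(x),\qquad
 W_r[\mathcal I]=2^{-r}\max_{m\in B_r}\Bigl|\sum_{k=2^r}^mU_k\Bigr|.
\]
We use the same notation for subfamilies of $\mathcal I$.

\begin{lemma}\label{red}
For each $N=2^j$, let $\Xi_N$ be a nonempty set of at most $M$ nonnegative
integers. Suppose that there is an $A$ such that
\begin{equation}\label{model}
 \bigl|\{\sup_rW_r[\mathcal I]>A\}\bigr|\le A\,\ell(\mathcal I)
\end{equation}
for all $\mathcal I$ and all $|c_{I,k}|\le2$ satisfying
\begin{equation}\label{van}
 c_{I,k}=0\quad\text{whenever}\quad\dist(a_k,\Xi_{N_I})\le4N_I .
\end{equation}
Then $a$ is good.
\end{lemma}

\begin{proof}
By homogeneity and density, it suffices to prove
$|\{T^a_*f>C\}|\le C\|f\|_1$ for real dyadic step functions with
$\|f\|_1\le1$. Let $\mathcal I$ consist of the maximal dyadic intervals on
which the mean of $|f|$ exceeds $1$. Put $f_I=f\mathbf 1_I$ and
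$f_0=f-\sum f_I$. Then $|f_0|\le1$, $\|f_I\|_1\le2|I|$, and
$\ell(\mathcal I)\le\|f\|_1$.

Suppose that a function $u$ on $\mathbb R$ is continuous, compactly supported,
and piecewise linear, with $O(M)$ corners and slopes of modulus at most $1/N$.
Two summations by parts give
\begin{equation}\label{parts}
 \Bigl|\sum_{\xi\in\mathbb Z}u(\xi)e(\xi t)\Bigr|\lesssim\frac1{N\|t\|^2}.
\end{equation}
This applies to the even function
\[
 \chi_N(\xi)=\max\bigl(0,\min(1,\,5-N^{-1}\dist(|\xi|,\Xi_N))\bigr),
\]
which also satisfies $\sum_{\xi\in\mathbb Z}\chi_N(\xi)\lesssim N$. Hence the
function $g_I$ defined by $\widehat g_I=\chi_{N_I}\widehat f_I$ satisfies
$|g_I|\lesssim\Delta_I$. By Lemma \ref{Lp}, $g=f_0+\sum g_I$ has
$\|g\|_2^2\lesssim\|f\|_1$.

Estimate \eqref{parts} also applies to
$u=\mathbf 1_{[-n,n]}(\chi_N-\chi_N(n))$. Therefore, uniformly in $n$,
\[
 S_ng_I=\chi_{N_I}(n)S_nf_I+O(\Delta_I)\qquad\text{outside }3I .
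\]
In the integral for $S_nf_I$, replace $\cot\pi(x-y)$ by $\cot\pi(x-x_I)$ and
use \eqref{fejer}. This gives
\[
 S_nf_I(x)=\im\bigl(e(nx)N_I\widehat f_I(n)\bigr)h_I(x)+O(\Delta_I(x)+|I|),
 \qquad x\notin3I .
\]
The coefficients $c_{I,k}=(1-\chi_{N_I}(a_k))N_I\widehat f_I(a_k)$ have modulus
at most $2$ and satisfy \eqref{van}. Outside $\bigcup3I$ we obtain
\[
 S_{a_k}f=S_{a_k}g+\im U_k+O\Bigl(1+\sum_I\Delta_I\Bigr).
\]
Since $m^{-1}|\sum_{k\le m}U_k|\le2\sup_rW_r[\mathcal I]$, the conclusion
follows from the Carleson--Hunt inequality, Lemma \ref{Lp}, and \eqref{model}.
\end{proof}

\begin{lemma}\label{L2}
Let $N\in\mathbb N$, and let $N_I\le N$ for all $I\in\mathcal I$. If each
interval $[lN,(l+1)N)$ contains at most $\rho2^r$ of the terms $a_k$,
$k\in B_r$, then $\|W_r[\mathcal I]\|_2^2\lesssim\rho\,\ell(\mathcal I)$.
\end{lemma}

\begin{proof}
Let $P_l=\{k\in B_r:lN\le a_k<(l+1)N\}$, and put
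$F_l=2^{-r}\sum_{P_l}U_k$ and $F_l^+=2^{-r}\sum_{P_l}|U_k|$. By Lemma \ref{Lp},
\[
 \sum_l\|F_l^+\|_2^2\lesssim\ell(\mathcal I)\sum_l(2^{-r}\#P_l)^2
 \le\rho\,\ell(\mathcal I).
\]
We have $W_r[\mathcal I]\le\sup_J|\sum_{l\le J}F_l|+\max_lF_l^+$, and the last
display controls the second term. The spectrum of $e(Nx)F_l(x)$ lies in
$(lN,(l+3)N)$. For $l$ in one residue class modulo $3$, these functions are
orthogonal, and their initial sums are Fourier partial sums of their total.
The Carleson--Hunt inequality therefore controls the first term.
\end{proof}

Let $\mathcal I_j=\{I\in\mathcal I:N_I=2^j\}$. Since the $a_k$ are distinct
integers, Lemma \ref{L2} gives
$\|W_r[\mathcal I_{r-s}]\|_2^2\lesssim2^{-s}\ell(\mathcal I_{r-s})$. Hence
\begin{equation}\label{high}
 \bigl\|\sup_rW_r[\{I:N_I<2^r\}]\bigr\|_2
 \le\sum_{s\ge1}\Bigl(\sum_r\|W_r[\mathcal I_{r-s}]\|_2^2\Bigr)^{1/2}
 \lesssim\ell(\mathcal I)^{1/2}.
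\end{equation}
When $\Xi_N=\{0\}$, intervals with $N_I\ge a_{2^{r+1}}$ do not contribute to
$W_r$. In that case \eqref{model} therefore reduces to proving, for some $A$,
\begin{equation}\label{mid}
 \bigl|\{\sup_rW_r[\mathcal J_r]>A\}\bigr|\lesssim\ell(\mathcal I),\qquad
 \mathcal J_r=\{I\in\mathcal I:2^r\le N_I<a_{2^{r+1}}\}.
\end{equation}

The last lemma of this section uses the standard comparison of frequency blocks
with dyadic martingales; compare \cite{ST}.

\begin{lemma}\label{sq}
Let $F_0,F_1,\dots$ be finitely many trigonometric polynomials, the spectrum of
$F_j$ lying in $[2^{j-1},2^{j+2}]$. For $p\ge2$, with an absolute constant,
\[
 \Bigl\|\sup_J\Bigl|\sum_{j\le J}F_j\Bigr|\Bigr\|_p
 \lesssim\sqrt p\,\Bigl(\sum_j\|F_j\|_p^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Restrict $j$ to a residue class modulo $4$. The initial sums are then de la
Vall\'ee Poussin means of $F=\sum F_j$, and are $O(\mathcal MF)$. So it
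suffices to estimate $\|F\|_p$.

Let $\mathbb E_n$ be the dyadic conditional expectations and
$d_n=\mathbb E_n-\mathbb E_{n-1}$. Bonami's inequality \cite{Bon} states that,
for real $u,v$,
\[
 \bigl(\tfrac12|u+v|^p+\tfrac12|u-v|^p\bigr)^{2/p}\le u^2+(p-1)v^2.
\]
With the triangle inequality in $L^{p/2}$, it gives
$\|\mathbb E_ng\|_p^2\le\|\mathbb E_{n-1}g\|_p^2+(p-1)\|d_ng\|_p^2$ for real
$g$. Hence $\|F\|_p^2\lesssim p\sum_{n\ge1}\|d_nF\|_p^2$. By Young's
inequality, it remains to show that
\[
 \|d_nF_j\|_p\lesssim2^{-|n-j|/2}\|F_j\|_p .
\]
For $n\ge j$ this follows from $\|d_nF_j\|_p\lesssim2^{-n}\|F_j'\|_p$ and
Bernstein's inequality. For $n<j$, let $\Phi$ be the primitive of $F_j$ with
mean zero. The location of the spectrum gives
$\|\Phi\|_p\lesssim2^{-j}\|F_j\|_p$. Also,
\[
 |\Phi(x)|\le2^j\int_x^{x+2^{-j}}\bigl(|\Phi|+2^{-j}|F_j|\bigr).
\]
H\"older's inequality now yields
\[
 \|\mathbb E_nF_j\|_p
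 \le2^{n+1}\Bigl(2^{-n}\sum_{i=1}^{2^n}|\Phi(i2^{-n})|^p\Bigr)^{1/p}
 \lesssim2^{(n-j)(1-1/p)}\|F_j\|_p,
\]
which is sufficient.
\end{proof}

\section{Auxiliary results for divergence}

\begin{lemma}\label{div}
There are absolute constants $K_0,c,C>0$ with the following property. Let
$K\ge K_0$, $w\ge1$, and $n_0\ge0$ be integers, let $L=K^6$, and let
$1/K\le\eta\le1$. For $1\le s\le K^3$, let $\mathcal B_s$ be disjoint finite
sets of block numbers, and let $\alpha_s\le\beta_s$ be positive integers.
Assume the following.
\begin{enumerate}
 \item[(i)] For $r\in\mathcal B_s$ and $k\in B_r$ there is a multiple $n_k$ of
 $\alpha_s$ with $|n_k|\le\beta_s$ and $|a_k-n_0-n_k|\le w$.
 \item[(ii)] The intervals $[\alpha_s,\beta_s]$, together with $[n_0,n_0]$ if
 $n_0>0$, can be ordered so that the first left endpoint is at least $Lw$, and
 each later left endpoint is at least $L$ times the preceding right endpoint.
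 \item[(iii)] With $\Psi_r(x)=2^{-r}\sum_{k\in B_r}e(n_kx)$, for every $s$,
 \[
  \bigl|\{x\in\mathbb T:\max_{r\in\mathcal B_s}\im\Psi_r(x)\ge\eta\}\bigr|
  \ge2/K .
 \]
\end{enumerate}
Then the weak $(1,1)$ norm of $T^a_*$ is at least $c\eta\log K-C$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute.

\medskip
\textbf{Step 1. Choice of translations.}
Each $\im\Psi_r$ is odd, so it is nonpositive on at least half of $\mathbb T$.
By (iii) and Fubini's theorem, there is a $\tau_s$ such that
\[
 V_s(x):=\max_{r\in\mathcal B_s}\im\bigl(\Psi_r(x)-\Psi_r(x-\tau_s)\bigr)
\]
is at least $\eta$ on a set of measure at least $1/K$. Divide the indices $s$
into groups $G_j$, $K<j\le2K$, of size $K^2$. Put
\[
 \delta=\frac1{K^2w},\qquad J_j=[(j+\tfrac14)\delta,(j+\tfrac34)\delta].
\]
We claim that
\begin{equation}\label{half}
 \bigl|\{x\in J_j:\max_{s\in G_j}V_s(x)\ge\eta/2\}\bigr|\ge|J_j|/2 .
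\end{equation}
The function $\varphi_s=\min(1,\max(0,2V_s/\eta-1))$ has period $1/\alpha_s$,
Lipschitz constant $O(K\beta_s)$, and mean $m_s\ge1/K$. Put
$g_s=\varphi_s-m_s$. Since $|J_j|\ge1/\alpha_s$, the average of $g_s^2$ over
$J_j$ is at most $2m_s$. Moreover, $g_s$ has a primitive bounded by
$1/\alpha_s$. If $\alpha_s>\beta_{s'}$, integration by parts and (ii) give
\[
 \frac1{|J_j|}\Bigl|\int_{J_j}g_sg_{s'}\Bigr|
 \lesssim\frac1{\alpha_s|J_j|}+\frac{K\beta_{s'}}{\alpha_s}\lesssim K^{-4}.
\]
Let $z=\sum_{s\in G_j}m_s\ge K$. The average of $(\sum_{s\in G_j}g_s)^2$ over
$J_j$ is at most $2z+O(1)$. So the proportion of $J_j$ on which all
$\varphi_s$, $s\in G_j$, vanish is $O(1/z)$. This proves \eqref{half}.

\medskip
\textbf{Step 2. Construction of the measure.}
Fix $\zeta\in\{0,1/4\}$, with $\zeta=0$ if $n_0=0$. For $1\le i\le3K$ and
$s\in G_j$, prescribe the residue $0$ modulo $1/\alpha_s$ if $i\le j$, and the
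residue $\tau_s$ if $i>j$. If $n_0>0$, also prescribe the residue $\zeta/n_0$
modulo $1/n_0$.

Start at $i\delta$ and take the moduli in decreasing order. For each modulus,
move to the right by less than that modulus to reach the prescribed residue.
Call the final point $y_i$. By (ii),
$0\le y_i-i\delta\le2/(Lw)\le\delta/8$. Also by (ii), $y_i$ lies within
$2/(L\beta_s)$ of its prescribed class modulo $1/\alpha_s$ and, if $n_0>0$,
within $2/(Ln_0)$ of its prescribed class modulo $1/n_0$. Let $\nu$ be the
measure with mass $\delta$ at each $y_i$. Its total mass is $3K\delta$.

\medskip
\textbf{Step 3. Estimate of the means.}
Let $x\in J_j$, $s\in G_j$, and $r\in\mathcal B_s$. Then
\[
 \sum_{i\le j}\frac{\delta}{x-y_i}=\log K+O(1),\qquad
 \sum_{i>j}\frac{\delta}{x-y_i}=-\log K+O(1),
\]
and the terms of each sum have constant sign. For $|t|\le1/2$ we have
$D_n(t)=\sin(2\pi nt)/(\pi t)+O(1)$. Using (i) and then Step 2, we obtain
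\begin{align*}
 2^{-r}\sum_{k\in B_r}S_{a_k}\nu(x)
 &=\sum_i\frac{\delta}{\pi(x-y_i)}
   \im\bigl[e(n_0(x-y_i))\Psi_r(x-y_i)\bigr]+O(K\delta w)\\
 &=\frac{\log K}{\pi}
   \im\bigl[e(n_0x-\zeta)\bigl(\Psi_r(x)-\Psi_r(x-\tau_s)\bigr)\bigr]+O(1).
\end{align*}
The left side has modulus at most $3T^a_*\nu(x)$. At each point of the set in
\eqref{half}, the last imaginary part has modulus at least $\eta/4$ for some
$s$, some $r$, and some permitted $\zeta$. Thus, for one fixed $\zeta$,
\[
 3T^a_*\nu\ge\frac{\eta\log K}{4\pi}-O(1)
\]
on a set of measure at least $K\delta/8$. Only finitely many means are
involved, so we may replace $\nu$ by a Fej\'er mean of sufficiently high order.
This function has $L^1$ norm $3K\delta$, and the lemma follows.
\end{proof}

We shall also need a way to perturb a sequence while keeping it increasing. For
$q\ge1$, let
\[
 \Gamma_q=\{v2^i:v\in B_q,\ i\ge0\}.
\]
A \emph{$q$-cell} is an interval $[n,n')$ between consecutive points of
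$\Gamma_q$. For $j\ge q$, the shell $B_j$ is covered by $2^q$ cells of length
$2^{j-q}$, whose endpoints are multiples of $2^{j-q}$. Let $[u]_q$ be the left
endpoint of the cell containing $u$.

The numbers $u_k=a_k-k$ are nondecreasing. Choose finitely many $q$-cells.
Replace the $u_k$ lying in each of them by integers $u_k'$ from the same cell,
nondecreasing in $k$, and leave the other $u_k$ unchanged. Then $b_k=u_k'+k$ is
strictly increasing and
\begin{equation}\label{mod}
 |b_k-a_k|\le2^{-q}a_k .
\end{equation}
We call this a \emph{$q$-modification}. Infinitely many modifications can be
combined, provided that the cells used at each stage lie to the right of all
cells used earlier.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). Steps 1 and 2 show that (c) implies (a). Steps 3--5
show that (b) implies (c).

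\medskip
\textbf{Step 1. A stable form of the criterion.}
Assume \eqref{G} with $\Lambda\ge2$. Let $p_r\ge2$ be the largest integer $p$
with $p\kappa_r(p)\le\Lambda$. At most $2^{p+1}$ elements of $\mathcal R(N)$
have $p_r=p$. Hence
\begin{equation}\label{stable}
 \sup_rp_r\kappa_r(p_r)<\infty,\qquad
 \sup_N\sum_{r\in\mathcal R(N)}4^{-p_r}<\infty .
\end{equation}
Suppose that $2^{-h}a_k\le b_k\le2^ha_k$ with $h\in\mathbb N$, and mark the
quantities associated with $b$ by a superscript. Then
$\mu^b_{r,j}\le\sum_{|i|\le h}\mu_{r,j+i}$, so
$\kappa^b_r(p)\le(2h+1)\kappa_r(p)$. All but at most $h$ elements of
$\mathcal R^b(N)$ belong to $\mathcal R(\lceil2^{-h}N\rceil)$. Thus $b$
satisfies \eqref{stable} with the same $p_r$. It suffices to prove that every
sequence satisfying \eqref{stable} for some integers $p_r\ge2$ is good.

\medskip
\textbf{Step 2. The weak type estimate.}
Take $\Xi_N=\{0\}$. We verify \eqref{mid}. Fix $r$, write $p=p_r$, and form the
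functions $U_k$ with the family $\mathcal J_r$. By \eqref{van}, the spectrum of
$U_k$ lies in $[3a_k/4,5a_k/4]$. Put
\[
 F_j=2^{-r}\sum_{k\in B_r,\ a_k\in B_j}U_k,\qquad
 F_j^+=2^{-r}\sum_{k\in B_r,\ a_k\in B_j}|U_k|.
\]
Lemma \ref{Lp} gives $\|F_j^+\|_p\lesssim p\mu_{r,j}\ell(\mathcal J_r)^{1/p}$.

Let $H$ index the $p$ largest numbers $\mu_{r,j}$, and let
$\sigma=(\sum_{j\notin H}\mu_{r,j}^2)^{1/2}$. Then
\begin{equation}\label{kap}
 \sum_{j\in H}\mu_{r,j}\le\kappa_r(p),\qquad\sqrt p\,\sigma\le\kappa_r(p).
\end{equation}
The first inequality is immediate. For the second we may assume $\sigma>0$. If
some $j\notin H$ has $\mu_{r,j}>\sigma/\sqrt p$, it follows from the first.
Otherwise take $\theta_j=\sqrt p\,\mu_{r,j}/\sigma$ off $H$ and $\theta_j=0$ on
$H$.

Since $a$ is increasing,
\[
 W_r[\mathcal J_r]\le\sum_{j\in H}F_j^+
 +\sup_J\Bigl|\sum_{j\le J,\ j\notin H}F_j\Bigr|+\max_{j\notin H}F_j^+ .
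\]
The $L^p$ norm of the last term is at most
$(\sum_{j\notin H}\|F_j^+\|_p^2)^{1/2}$. By Lemma \ref{sq}, \eqref{kap}, and
\eqref{stable},
\[
 \|W_r[\mathcal J_r]\|_p\lesssim p\,\kappa_r(p)\,\ell(\mathcal J_r)^{1/p}
 \lesssim\ell(\mathcal J_r)^{1/p}.
\]
Consequently, for a constant $A$ independent of $r$,
\[
 |\{W_r[\mathcal J_r]>A\}|\le4^{-p_r}\ell(\mathcal J_r).
\]
If $I\in\mathcal J_r$, then either $r\in\mathcal R(N_I)$ or
$a_{2^r}<N_I<a_{2^{r+1}}$. The second alternative holds for at most one $r$.
Therefore
\[
 \sum_r4^{-p_r}\ell(\mathcal J_r)
 \le\sum_I|I|\Bigl(1+\sum_{r\in\mathcal R(N_I)}4^{-p_r}\Bigr)
 \lesssim\ell(\mathcal I).
\]
This proves \eqref{mid}, and hence (a).

\medskip
\textbf{Step 3. Selection of blocks when the criterion fails.}
Assume that (c) fails. For each $q$ we shall find a $q$-modification, using
cells arbitrarily far to the right, for which Lemma \ref{div} gives a weak
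$(1,1)$ norm at least $q$. The hypotheses of that lemma will involve only terms
in the chosen cells. Combining these modifications gives a bad sequence $b$.
Since occupied cells occur arbitrarily far to the right, $u_k\to\infty$. So
each stage changes finitely many terms, and $b_k/a_k\to1$ by \eqref{mod}.

Fix $q$ and take $\Lambda$ large in terms of $q$. There are $N$ and $p$ such
that more than $2^p$ numbers $r\in\mathcal R(N)$ satisfy
$p\kappa_r(p)>\Lambda$. In particular $p>\Lambda$. Keep the smallest $2^{p-1}$
of these numbers. Let $r_*$ be the largest one kept, and put
\[
 w=2^{r_*+1},\qquad K=\lfloor2^{p/20}\rfloor,\qquad L=K^6 .
\]
More than $2^{p-1}$ elements of $\mathcal R(N)$ exceed $r_*$. Hence
\begin{equation}\label{room}
 N\ge2^{2^{p-1}}w .
\end{equation}
For $k$ in a kept block we have $k<w$, $a_k\ge N$, and $a_k/2\le u_k\le a_k$.
The cells containing these $u_k$ lie to the right of $N/4$, which tends to
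infinity with $\Lambda$.

\medskip
\textbf{Step 4. The case of a crowded cell.}
Suppose that some cell, with left endpoint $n_0$, contains $u_{2^r}$ for more
than $K^3$ kept numbers $r$. Then it contains all the $u_k$ from $K^3$ kept
blocks. For $u_k$ in this cell, set $u_k'=n_0+wL^s$, where $s$ is the number of
these blocks that begin at or before $k$. For large $p$, \eqref{room} gives
$wL^{K^3+1}<2^{-q-1}n_0$, so $u_k'$ stays in the cell.

Apply Lemma \ref{div} to the modified sequence. Here $\mathcal B_s$ consists of
the $s$th of these blocks, $n_k=\alpha_s=\beta_s=wL^s$, and $\eta=1/2$. The
sets in (iii) have measure $1/3$. The resulting lower bound
$\frac c2\log K-C$ exceeds $q$ for large $\Lambda$.

\medskip
\textbf{Step 5. The remaining case.}
Now each shell contains $u_{2^r}$ for at most $2^qK^3$ kept numbers $r$. In all
cells met by the kept blocks, replace $u_k$ by $n_k=[u_k]_q$. Select every
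$K^4$th kept block until $K^3$ blocks have been selected. This is possible
because $K^7\le2^{p-1}$.

Let $\mathcal B_s$ consist of the $s$th selected block. If its values $u_k$
begin in the shell $B_{j'}$ and end in $B_j$, put $\alpha_s=2^{j'-q}$ and
$\beta_s=2^{j+1}$. The initial values of $K^4$ consecutive kept blocks meet at
least $2^{-q}K$ shells. Thus, for large $p$,
\[
 \alpha_{s+1}/\beta_s\ge2^{2^{-q}K-q-2}\ge L,\qquad
 \alpha_1\ge2^{-q-2}N\ge Lw .
\]
Conditions (i) and (ii) of Lemma \ref{div} hold with $n_0=0$.

To verify (iii), fix a selected block $B_r$, and let $(\theta_j)$ attain
$\kappa_r(p)$. For $k\in B_r$, write $n_k=v2^i$ with $v\in B_q$. Then
$a_k\in B_{i+q+\epsilon}$ with $\epsilon\in\{0,1\}$. Classify the indices $k$
by $v$, by $\epsilon$, and by $i$ modulo $q+3$. There are $C_q=2^{q+1}(q+3)$
classes. By the pigeonhole principle we obtain a number $v$, a finite set $Y$
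in one residue class modulo $q+3$, and numbers
$\vartheta_i=\theta_{i+q+\epsilon}\in[0,1]$ such that
\[
 \sum_{i\in Y}\vartheta_i^2\le p,\qquad
 \sum_{i\in Y}\vartheta_i\widehat\Psi_r(v2^i)
 \ge\frac{\kappa_r(p)}{C_q}>\frac{\Lambda}{C_qp}.
\]
Consider the Riesz product
\[
 P(x)=\prod_{i\in Y}\Bigl(1+\frac{\vartheta_i}{10}\sin(2\pi v2^ix)\Bigr).
\]
It is positive, $\int P=1$, and
$\int P^2=\prod(1+\vartheta_i^2/200)\le e^{p/200}$. Each positive frequency of
$P$ differs from some $v2^i$, $i\in Y$, by less than
$2^{-q-2}v2^i<2^{i-1}$. Every other point of $\Gamma_q$ is at distance at least
$2^{i-1}$ from $v2^i$. Since the spectrum of $\Psi_r$ lies in $\Gamma_q$,
\[
 \int P\im\Psi_r=\frac1{20}\sum_{i\in Y}\vartheta_i\widehat\Psi_r(v2^i)
 >2\eta,\qquad\text{where }\eta=\frac{\Lambda}{40C_qp}.
\]
Let $X=\{\im\Psi_r\ge\eta\}$. As $|\Psi_r|\le1$, we get
$\eta\le\int_XP\le|X|^{1/2}e^{p/400}$. For large $p$, therefore,
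\[
 |X|\ge\eta^2e^{-p/200}\ge2/K,
\]
and also $1/K\le\eta\le1$. Lemma \ref{div} gives the lower bound
$c\eta\log K-C\ge c'\Lambda/C_q-C$, with $c'>0$ absolute. This exceeds $q$ for
large $\Lambda$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The hypothesis gives $\mu_{r,j}\lesssim(\log r)^{-3}$ for $r\ge2$. By the
Cauchy--Schwarz inequality,
\[
 p\,\kappa_r(p)\le p^{3/2}\Bigl(\sum_j\mu_{r,j}^2\Bigr)^{1/2}
 \lesssim(p/\log r)^{3/2}.
\]
For large $\Lambda$, only numbers $r<2^p$ can be counted in \eqref{G}. Thus
\eqref{G} holds.

(b) Assume \eqref{G} and $\sup a_k/k=\infty$. By Theorem \ref{main}, it
suffices to deduce that $\log a_k\gtrsim\log k\,(\log\log k)^3$ for all large
$k$. Put $\phi(r)=\lfloor\log_2a_{2^r}\rfloor$. The $r$th block meets at most
$d_r=\phi(r+1)-\phi(r)+1$ shells, so $\kappa_r(p)\ge\min(1,\sqrt{p/d_r})$.

Suppose that $\phi(s)\ge s+R$ with $R$ large, and put
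$p=\lfloor\log_2R\rfloor-1>\Lambda$. The numbers $s,\dots,s+R-1$ belong to
$\mathcal R(2^{s+R})$. By \eqref{G}, at least half of them satisfy
$p\kappa_r(p)\le\Lambda$, and hence $d_r\ge p^3/\Lambda^2$. So there are
$c>0$ and an integer $R_0$ such that
\begin{equation}\label{grow}
 \phi(s+R)-\phi(s)\ge cR(\log R)^3\ge3R
 \qquad\text{whenever }R_0\le R\le\phi(s)-s .
\end{equation}
Since $a_k/k$ is unbounded, some $s_0$ has $\phi(s_0)\ge s_0+R_0$. Iterating
\eqref{grow} with $R=R_0$ gives $\phi(s_0+lR_0)\ge s_0+R_0+3lR_0$ for all
$l\ge0$. Hence $\phi(s)\ge2s$ for large $s$. Now \eqref{grow} with $R=s$ gives
$\phi(2s)\ge cs(\log s)^3$, as required.

For the last assertion, sequences $a_k\asymp k^{(\log\log k)^\gamma}$ satisfy
the hypothesis of (a) if $\gamma\ge3$, and that of (b) if $0<\gamma<3$.
\end{proof}

\section{Proof of Theorem \ref{her}}

\begin{proof}
\textbf{Step 1. Sufficiency.}
Let $a$ be a sequence in $E$. Call $[lN,(l+1)N)$ \emph{heavy} if it contains
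more than $M$ points of $E$. Let $\Xi_N$ consist of $0$ and the left endpoints
of the heavy intervals of length $N$. Then $\#\Xi_N\le M+1$. We verify
\eqref{model}.

If $U_k\ne0$, let $N_k$ be the largest $N_I$ with $c_{I,k}\ne0$. The spectrum
of $U_k$ lies in $(a_k-N_k,a_k+N_k)$. By \eqref{van}, the interval
$[a_k-2N_k,a_k+2N_k]$ meets no heavy interval of length $N_k$. So it contains
at most $5M$ points of $E$.

Suppose that several of the spectra have a common point, and choose among them
the one with the largest $N_k$. All the corresponding terms of $a$ lie within
$2N_k$ of $a_k$. Thus the spectra overlap at most $5M$ times. By Parseval's
identity and Lemma \ref{Lp},
\[
 \Bigl\|\sum_{k\in P}U_k\Bigr\|_2^2\lesssim\#P\cdot\ell(\mathcal I)
 \qquad\text{for every finite set }P .
\]
Cut $B_r$ into $Q=2^{\lfloor r/2\rfloor}$ consecutive pieces $P$ of equal size.
Then
\[
 W_r[\mathcal I]\le2^{-r}\sum_P\Bigl|\sum_{k\in P}U_k\Bigr|
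 +2^{-r}\max_P\sum_{k\in P}|U_k|.
\]
Bounding the maximum by the $\ell^2$ sum over $P$, we get
\[
 \|W_r[\mathcal I]\|_2^2\lesssim(Q2^{-r}+Q^{-1})\ell(\mathcal I)
 \lesssim2^{-r/2}\ell(\mathcal I).
\]
Summation over $r$ proves \eqref{model}.

\medskip
\textbf{Step 2. An extraction argument.}
Let $K$ be large and $L=K^6$. We claim that every sufficiently large finite set
$A$ of integers contains $l_0,l_1,\dots,l_{K^3+2}$ with
\begin{equation}\label{ext}
 |l_1-l_0|\ge L,\qquad|l_{s+1}-l_0|\ge L|l_s-l_0| .
\end{equation}
Cut the convex hull of $A$ into $4L$ equal parts, and let $A'$ be the set of
points in a most populated part. One extreme point of $A$ is at distance at
least $\frac14\operatorname{diam}A\ge L\operatorname{diam}A'$ from $A'$. Record
this point and replace $A$ by $A'$. After $K^3+3$ steps, take $l_0$ from the
remaining set. Discard the last recorded point and list the others in reverse
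order. They satisfy \eqref{ext}.

\medskip
\textbf{Step 3. Necessity.}
Suppose that no $M$ has the stated property. We construct $a$ in stages, one
for each large $K$. Assume that $a_k$ has been chosen for $k<2^{r_0}$.

There is a $w=2^j$ for which as many intervals $[lw,(l+1)w)$ as we wish each
contain more than $2^{r_0+K^3}$ points of $E$. Keep only those for which $l$
exceeds $L$ and all terms already chosen, and apply Step 2 to their numbers
$l$. At most two indices $s$ satisfy $l_0/L<|l_s-l_0|<Ll_0$. Retain $K^3$ of
the other indices $s\ge1$. Take the corresponding intervals from left to right,
and fill each of the next $K^3$ blocks with points of $E$ from one interval.

Lemma \ref{div} applies with one block in each $\mathcal B_s$ and with
\[
 n_0=l_0w,\qquad n_k=(l_s-l_0)w,\qquad
 \alpha_s=\beta_s=|l_s-l_0|w,\qquad\eta=1/2 .
\]
Since $K$ is arbitrarily large, the resulting sequence is bad.
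\end{proof}

\section{Proof of Theorem \ref{pow}}

\begin{proof}
\textbf{Step 1. Convergence.}
Take $\Xi_N=\{0\}$. We verify \eqref{mid}. For $k\in B_r$ we have
$|a_k-k^\lambda|\lesssim2^{\lambda r}/(r+1)$, and the numbers $k^\lambda$ are
at least $2^{(\lambda-1)r}$ apart. So the counting hypothesis of Lemma \ref{L2}
holds with
\[
 \rho\lesssim N2^{-\lambda r}+\frac1{r+1}.
\]
Let $\mathcal J_r'=\{I\in\mathcal J_r:N_I\le2^{\lambda r}/(r+1)\}$. If
$I\in\mathcal J_r$, then $\lambda^{-1}\log_2N_I-O(1)\le r\le\log_2N_I$. Hence
\[
 \sum_r\|W_r[\mathcal J_r']\|_2^2
 \lesssim\sum_I|I|\sum_{r:\,I\in\mathcal J_r}\frac1{r+1}
 \lesssim\ell(\mathcal I).
\]
The rest of $\mathcal J_r$ is a union of families
$\mathcal I_{\lfloor\lambda r\rfloor-s}$ with $s\ge-C$, and for each of these
Lemma \ref{L2} applies with $\rho\lesssim2^{-s}$. The map
$r\mapsto\lfloor\lambda r\rfloor$ is injective, so these contributions can be
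summed as in \eqref{high}. This proves \eqref{mid}.

\medskip
\textbf{Step 2. Construction of a bad sequence.}
Start with $a_k=\lfloor k^\lambda\rfloor$. We make one modification for each
large $K$. Let $q$ be large in terms of $K$, $\lambda$, $(\omega_k)$, and the
preceding stages. Put
\[
 R=2^q\Bigl\lceil\frac{3K^3}{\lambda-1}\Bigr\rceil,\qquad
 w=2^{R+K^32^{q+1}},\qquad
 \mathcal B_s=\{R+(s-1)2^{q+1}+i:0\le i<2^q\},
\]
where $1\le s\le K^3$. In all cells met by these blocks, replace $u_k$ by
$n_k=[u_k]_q$. The indices affected satisfy $\log k\asymp2^q$, with constants
depending only on $K$ and $\lambda$. Thus $2^{-q}\le\omega_k/\log k$ for these
indices when $q$ is large. By \eqref{mod}, the final sequence has the required
asymptotics.

Put $j_r=\lfloor\lambda r\rfloor-1$ and $h=\lceil\lambda\rceil+2$. For
$r\in\mathcal B_s$ and $k\in B_r$, the number $n_k$ is a multiple of
$2^{j_r-q}$ and lies in $[2^{j_r},2^{j_r+h}]$. Take
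\[
 \alpha_s=2^{j_{\min\mathcal B_s}-q},\qquad
 \beta_s=2^{j_{\max\mathcal B_s}+h}.
\]
Then $\alpha_{s+1}/\beta_s\ge2^{2^q-q-h}$ and
$\alpha_1/w\ge2^{K^32^q-q-2}$. For large $q$, conditions (i) and (ii) of Lemma
\ref{div} hold with $n_0=0$.

\medskip
\textbf{Step 3. Large values of the sine sums.}
Let $X_r$ be the set of $x$ for which the fractional part of $2^{j_r-q}x$ lies
in $[2^{-q-h-3},2^{-q-h-2})$. For $x\in X_r$ and $k\in B_r$, the fractional
part of $n_kx$ lies in $[2^{-h-3},1/4]$. Hence
\[
 \im\Psi_r\ge\eta:=\sin(2\pi2^{-h-3})\qquad\text{on }X_r .
\]
Membership in $X_r$ means that the $q+h+3$ binary digits of $x$ ending at place
$j_r+h+3$ are $0,\dots,0,1$. For distinct $r$, these sets are disjoint if the
strings of places overlap, and independent otherwise. With
$z=\sum_{r\in\mathcal B_s}|X_r|=2^{-h-3}$, inclusion--exclusion gives
\[
 \Bigl|\bigcup_{r\in\mathcal B_s}X_r\Bigr|\ge z-\frac{z^2}2\ge\frac2K
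\]
for large $K$. So (iii) holds, with $\eta$ depending only on $\lambda$. By
Lemma \ref{div}, the maximal operator of the final sequence has weak $(1,1)$
norm at least $c\eta\log K-C$ for every large $K$. The sequence is therefore
bad.
\end{proof}

\begin{remark}
An individual sequence may be good although \eqref{G} fails, as $a_k=k^2$
shows. By Theorem \ref{main}, every such sequence is asymptotic to a bad one. A
criterion for individual sequences must therefore use information finer than
their asymptotic size, and finding one is still an open problem.
\end{remark}

\end{document}
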